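\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title[Boltzmann to Landau in the strong topology]{Boltzmann to Landau in the strong topology:\\ chain rule, regularity and uniqueness of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
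We study the grazing collision limit of H-gradient flows of the homogeneous Boltzmann equation, for all soft potentials $\gamma\in[-4,0)$ and all angular kernels which concentrate on small deflections. If the initial energies are bounded and the initial entropies converge, then along a subsequence the flows converge strongly in $L^1$, uniformly in time, to an H-solution of the Landau equation. The entropies and the dissipations converge too. The main tool is a chain rule for the entropy which holds for the singular Landau kernels without any $L^p$ assumption. Its proof also shows that \emph{every} H-solution of the Landau--Coulomb equation with a finite moment of order larger than five is classical for positive times, and that H-solutions are unique for data in $L^p$, $p>3/2$, with enough moments. For such data the whole family of Boltzmann flows converges.
\end{abstract}

\maketitle

\section{Introduction}
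\label{sec:intro}
Consider a family of spatially homogeneous Boltzmann equations in $\R^3$,
\begin{equation}
\label{eq:boltz}
\partial_t f^\epsilon=\int_{\R^3}\int_{\Stwo}\big[f^\epsilon(v')f^\epsilon(v_*')-f^\epsilon(v)f^\epsilon(v_*)\big]B^\epsilon\,d\sigma\, dv_*,
\qquad B^\epsilon\sin\theta=|z|^\gamma\beta^\epsilon(\theta).
\end{equation}
Here $z=v-v_*$, the deflection $\theta\in[0,\pi/2]$ is the angle between $k=z/|z|$ and $\sigma$, and
\[
v'=\frac{v+v_*}{2}+\frac{|z|}{2}\sigma,\qquad v_*'=\frac{v+v_*}{2}-\frac{|z|}{2}\sigma .
\]
When $\theta^2\beta^\epsilon(\theta)\,d\theta$ concentrates at $\theta=0$, solutions of \eqref{eq:boltz} should approach solutions of the Landau equation
\begin{equation}
\label{eq:landau}
\partial_t f=\nabla\cdot\int_{\R^3}a(z)\,(f_*\nabla f-f\nabla_*f_*)\,dv_*,\qquad a(z)=|z|^{\gamma}\big(|z|^2I-z\otimes z\big),
\end{equation}
where a star indicates evaluation at $v_*$. This is the \textbf{grazing collision limit}. The case that matters in plasma physics is the Coulomb potential, $\gamma=-3$.

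Both equations are formally gradient flows of the entropy $\cH[f]=\int f\log f$, see \cite{E,CDDW}. Carrillo, Delgadino and Wu \cite{CDW} applied the Sandier--Serfaty scheme \cite{SS} to this structure. They call \emph{H-gradient flow} a curve which satisfies the Energy Dissipation Inequality (EDI). Their main theorem concerns $\gamma\in[-4,0)$ and rescalings $\beta^\epsilon$ of one profile $\beta(\theta)\ge c\,\theta^{-1-\nu}$. It says that H-gradient flows of \eqref{eq:boltz} converge weakly, along a subsequence, to an H-gradient flow of \eqref{eq:landau}. To conclude that the limit solves \eqref{eq:landau}, or that the convergence is strong, one needs a chain rule for $\cH$ along the limit curve. This chain rule appears in \cite{CDW} as a hypothesis.

We keep their assumption on the initial data and improve the theorem in three ways.
\begin{enumerate}
\item The angular kernels are arbitrary, provided that they concentrate. No lower bound and no scaling law is required.
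\item The limit is always an H-solution of \eqref{eq:landau}, and it satisfies the entropy \emph{equality}. The convergence holds in $L^1(\R^3)$ uniformly on $[0,T]$, and the entropies, dissipations and actions all converge.
\item For $\gamma\in[-3,-2]$ the limit is a classical solution for $t>0$ as soon as $f_0$ has a moment of order $q>5$. If also $f_0\in L^p$ with $p>\frac{3q-5}{2q-5}$, it is the only H-solution with datum $f_0$, and no subsequence is needed.
\end{enumerate}
The last point rests on a regularity and uniqueness theorem in the class of \emph{all} H-solutions, which does not involve the Boltzmann equation.

\smallskip
\paragraph{\textbf{Earlier work on the grazing collision limit.-}}
Villani \cite{V98} introduced H-solutions and proved weak convergence of a subsequence of Boltzmann solutions for general concentrating kernels. Alexandre and Villani \cite{AV} obtained strong convergence in norms integrated in time. For regular data there are rates of convergence, due to Godinho \cite{God} and He \cite{He}, which are local in time in the Coulomb case. Global results are available near equilibrium, see for instance \cite{DHYZ}. Duong, Golubkov and He \cite{DGH} extended the variational argument of \cite{CDW} to delocalised collisions and non-quadratic dissipation potentials, under the same lower bound and scaling for $\beta^\epsilon$.

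\smallskip
\paragraph{\textbf{The chain rule.-}}
Carrillo, Delgadino, Desvillettes and Wu \cite{CDDW} proved the chain rule for $\gamma\in(-3,0]$ along curves which are bounded in a weighted $L^p$ space with $p>3/(3+\gamma)$. The work closest to ours is by Duong and He \cite{DH}. They observed that $L=z\times(\nabla-\nabla_*)$ commutes with Gaussian convolution. Adapting Erbar's argument \cite{E}, they removed the $L^p$ bound when $|z|^\gamma$ is replaced by a non-singular kernel comparable to $(1+|z|^2)^{\gamma/2}$, and they point out that their method does not apply to $|z|^\gamma$ itself. We use the same commutation. The new ingredient is the pointwise estimate of Lemma~\ref{lem:grad}, which bounds the \emph{singular} Landau gradient of a mollified function by a Gaussian average of its \emph{regularised} gradient. It holds because $L(\phi+\phi_*)$ vanishes to second order at $v=v_*$, and it covers the whole range $\gamma\in[-4,0]$.

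\smallskip
\paragraph{\textbf{Regularity and uniqueness of H-solutions.-}}
Guillen and Silvestre \cite{GS} proved that smooth solutions of \eqref{eq:landau} do not blow up. Global smooth solutions have since been \emph{constructed} from rough data \cite{GGL,DGGL,Ji2}, and Xu \cite{Xu} has bounded smooth solutions in terms of their mass, energy and entropy alone. Uniqueness holds in $L^1_tL^\infty_v$ \cite{F,FG}. None of this applies directly to a grazing limit, which is only known to be an H-solution. Tabary \cite{T} proved that H-solutions are unique when $f_0$ lies between two multiples of one Maxwellian and $\log f_0$ is of class $C^{2+\delta}$ with polynomial bounds; on weak--strong uniqueness see also \cite{W}. Golse, Gualdani, Imbert and Vasseur \cite{GGIV} constructed particular H-solutions, called suitable, which satisfy an inequality for truncated entropies. We show that every H-solution satisfies an inequality of that type. A De Giorgi iteration in the spirit of \cite{GGIV,GL} then places it in $L^1_tL^\infty_v$ for a short time, and the results of \cite{F,FG,GS} take over.

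We obtain no rate of convergence. Uniqueness for data which only have finite entropy and moments remains open in the Coulomb case.

\smallskip
\paragraph{\textbf{Plan of the paper.-}}
Section~\ref{sec:main} states the results and reduces the main theorem to four steps. Section~\ref{sec:notation} describes collisions in terms of $L$. The chain rule is proved in Section~\ref{sec:chain}. Section~\ref{sec:cpct} gives compactness, and Sections~\ref{sec:diss} and~\ref{sec:action} give the two lower bounds. Section~\ref{sec:uniq} treats regularity and uniqueness. Three elementary inequalities are collected in Appendix~\ref{sec:app}.

\section{Main Result}
\label{sec:main}
We write $X=(v,v_*)$, $X'=(v',v_*')$, $\jb v=(1+|v|^2)^{1/2}$ and $m_q(f)=\int\jb v^qf$. The sign $\iint$ denotes integration in $X$, over $\R^6$ unless stated otherwise. For a density $f$ and test functions $\phi,\psi$ on $\R^3$ we set
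\[
F=ff_*,\quad F'=F(X'),\quad \Phi=\phi+\phi_*,\quad\Psi=\psi+\psi_*,\qquad \alpha=|z|^\gamma,\qquad L=z\times(\nabla-\nabla_*).
\]
The Boltzmann gradient and the weighted Landau gradient of $\phi$ are
\[
\bn\phi=\Phi(X')-\Phi(X),\qquad Y[\phi]=\sqrt{\alpha F}\,L\Phi .
\]
The two dissipations are
\[
D_B^\epsilon(f)=\frac14\iint\!\int_{\Stwo}(F'-F)\log\frac{F'}{F}\,B^\epsilon d\sigma,\qquad D_L(f)=\frac12\iint|Z|^2 .
\]
Here $Z$, which is formally $Y[\log f]$, is the element of $L^2(\R^6;\R^3)$ which vanishes on $\{F=0\}$ and satisfies
\begin{equation}
\label{eq:Z}
LF=\sqrt{F/\alpha}\;Z\quad\text{in }\mathcal D'(\{z\neq0\}).
\end{equation}
If there is no such element, then $D_L(f)=+\infty$.

A \emph{curve} is a narrowly continuous family $(f_t)_{t\in[0,T]}$ of probability densities with $\sup_tm_2(f_t)<\infty$. A function $M^\epsilon(t,X,\sigma)$ is a \emph{collision rate} of a curve $f^\epsilon$, and a vector field $W(t,X)$ vanishing on $\{F=0\}$ is a \emph{grazing rate} of a curve $f$, if the respective actions
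\[
\cA_\epsilon(t)=\frac14\iint\!\int_{\Stwo}\frac{|M^\epsilon_t|^2}{\Lambda(f_t^\epsilon)B^\epsilon}\,d\sigma,\qquad \cA_L(t)=\frac12\iint|W_t|^2
\]
belong to $L^1(0,T)$ and, for all $\phi\in C_c^\infty(\R^3)$ and $0\le t_1\le t_2\le T$,
\begin{align}
\int\phi\,(f^\epsilon_{t_2}-f^\epsilon_{t_1})&=\frac14\int_{t_1}^{t_2}\!\iint\!\int_{\Stwo}M^\epsilon\,\bn\phi\,d\sigma\,dt,\label{eq:CRE}\\
\int\phi\,(f_{t_2}-f_{t_1})&=\frac12\int_{t_1}^{t_2}\!\iint W\cdot Y[\phi]\,dt.\label{eq:GCE}
\end{align}
In $\cA_\epsilon$ we use the convention $0/0=0$, and $\Lambda(f)=\frac{F'-F}{\log F'-\log F}\le\frac{F+F'}2$ is the logarithmic mean.

\begin{definition}[H-gradient flows and H-solutions]
\label{def:sol}
A curve $f^\epsilon$ with non-increasing second moment is an \emph{H-gradient flow of the Boltzmann equation} if it has a collision rate such that
\begin{equation}
\label{eq:EDI}
\cH[f^\epsilon_t]+\frac12\int_0^tD_B^\epsilon(f^\epsilon_s)\,ds+\frac12\int_0^t\cA_\epsilon(s)\,ds\le\cH[f_0^\epsilon]<\infty\qquad\text{for all }t\in[0,T].
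\end{equation}
H-gradient flows of the Landau equation are defined in the same way with a grazing rate, $D_L$ and $\cA_L$. A curve $f$ is an \emph{H-solution} of the Landau equation if $\cH[f_0]<\infty$, $\int_0^TD_L(f_t)\,dt<\infty$, and $W=-Z$ is a grazing rate of $f$.
\end{definition}

\begin{remark}
In \cite{CDW} the EDI is written with the squared metric derivative, which is the action of an optimal rate \cite[Section 4]{CDW}. The flows considered there are therefore covered by Definition~\ref{def:sol}, with $\cA_\epsilon=|\dot f^\epsilon|^2_\epsilon$. The Landau gradient $\tilde\nabla$ and the grazing rates $M$ of \cite{CDW} correspond to ours through $\sqrt\alpha\,L\Phi=k\times\tilde\nabla\phi$ and $M=\sqrt F\,W\times k$. The one-dimensional chain rule along the orbits of the components of $L$ shows that \eqref{eq:Z} is equivalent to $Z=2\sqrt\alpha\,L\sqrt F$, so $D_L$ is the usual dissipation. Every H-solution in the sense of \cite{V98} is one in our sense, since we assume neither the entropy inequality nor the conservation laws. Weak solutions of \eqref{eq:boltz} which satisfy the entropy inequality and do not gain energy are H-gradient flows, with $M^\epsilon=(F^\epsilon-{F^\epsilon}')B^\epsilon$.
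\end{remark}

Our assumptions are the following.
\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} The densities $f_0^\epsilon$ converge narrowly to a probability density $f_0$, with $\sup_\epsilon m_2(f_0^\epsilon)<\infty$ and $\cH[f_0^\epsilon]\to\cH[f_0]<\infty$.
\item\label{A2} We have $\gamma\in[-4,0)$, and the measurable functions $\beta^\epsilon\ge0$ satisfy, as $\epsilon\downarrow0$,
\[
\int_0^{\pi/2}\theta^2\beta^\epsilon(\theta)\,d\theta\to\frac8\pi,\qquad\int_0^{\pi/2}\theta^3\beta^\epsilon(\theta)\,d\theta\to0 .
\]
\end{enumerate}

\begin{remark}
Assumption \ref{A1} is that of \cite{CDW}. Assumption \ref{A2} just says that $\theta^2\beta^\epsilon d\theta\rightharpoonup\frac8\pi\delta_0$. It allows the kernels of \cite{CDW}, the Rutherford kernel with logarithmic cut-off, bounded kernels, and kernels supported in a thin range of angles. We always take $\epsilon$ small enough for the first integral to be bounded.
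\end{remark}

For $q>5$ we set $p_q=\frac{3q-5}{2q-5}$. Note that $\frac32<p_q<2$ and that $p_q\to\frac32$ as $q\to\infty$.

\begin{theorem}[Strong grazing collision limit]
\label{thm:main}
Let $(f^\epsilon)_{\epsilon>0}$ be H-gradient flows of the Boltzmann equation on $[0,T]$, and assume \ref{A1} and \ref{A2}. Then every sequence $\epsilon\downarrow0$ has a subsequence along which
\begin{gather}
\sup_{t\in[0,T]}\Big(\|f^\epsilon_t-f_t\|_{L^1}+\big|\cH[f_t^\epsilon]-\cH[f_t]\big|\Big)\to0,\label{eq:conv1}\\
D_B^\epsilon(f^\epsilon)\to D_L(f)\quad\text{and}\quad\cA_\epsilon\to D_L(f)\quad\text{in }L^1(0,T),\label{eq:conv2}
\end{gather}
where $f$ is an H-solution, and an H-gradient flow, of the Landau equation with datum $f_0$.

If $\gamma\in[-3,-2]$ and $m_q(f_0)<\infty$ for some $q>5$, then $f$ is a classical solution for $t>0$. If in addition $f_0\in L^p$ for some $p>p_q$, then $f$ is the only H-solution with datum $f_0$, and \eqref{eq:conv1}--\eqref{eq:conv2} hold for the whole family.
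\end{theorem}

The extra hypotheses in the second part concern only the limit $f_0$, and not the data $f_0^\epsilon$. The proof uses two results on the Landau equation alone.

\begin{theorem}[Chain rule]
\label{thm:chain}
Let $\gamma\in[-4,0]$. Let $f$ be a curve with grazing rate $W$ such that $\int_0^TD_L(f_t)\,dt<\infty$ and $\cH[f_t]<\infty$ for some $t$. Then $f\in C([0,T];L^1)$, the momentum and the energy of $f_t$ are constant, $\cH[f_t]$ is finite for all $t$, and
\begin{equation}
\label{eq:chain}
\cH[f_{t_2}]-\cH[f_{t_1}]=\frac12\int_{t_1}^{t_2}\!\iint W\cdot Z\,dt,\qquad0\le t_1\le t_2\le T.
\end{equation}
In particular, the H-gradient flows of the Landau equation are exactly its H-solutions, and they all satisfy $\cH[f_{t_2}]+\int_{t_1}^{t_2}D_L(f_t)\,dt=\cH[f_{t_1}]$.
\end{theorem}

\begin{theorem}[Regularity and uniqueness of H-solutions]
\label{thm:uniq}
Let $\gamma\in[-3,-2]$, and let $f$ be any H-solution on $[0,T]$ with $m_q(f_0)<\infty$ for some $q>5$.
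\begin{enumerate}[label=(\roman*)]
\item For every $\tau>0$, $f$ is bounded on $[\tau,T]\times\R^3$. On $(0,T)\times\R^3$ it is a classical solution, of class $C^1$ in $t$ and $C^\infty$ in $v$.
\item If $f_0\in L^p$ with $p>p_q$, then $\|f_t\|_{L^\infty}\le Ct^{-\kappa}$ on $(0,T]$ for some $\kappa<1$, and there is no other H-solution with datum $f_0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The entropy is bounded from below in terms of the second moment (Lemma~\ref{lem:entropy}). Hence \ref{A1} and \eqref{eq:EDI} give
\begin{equation}
\label{eq:bounds}
\sup_{t}m_2(f_t^\epsilon)+\sup_t|\cH[f_t^\epsilon]|+\int_0^T\big(D_B^\epsilon(f^\epsilon_t)+\cA_\epsilon(t)\big)\,dt\le C .
\end{equation}
Passing to a subsequence, we may assume that $\sqrt{\cA_\epsilon}\rightharpoonup\mathsf a$ weakly in $L^2(0,T)$. We use four facts.
\begin{enumerate}
\item Along a further subsequence there is a curve $f$ such that $f^\epsilon_{t_\epsilon}\rightharpoonup f_t$ weakly in $L^1$ whenever $t_\epsilon\to t$ (Section~\ref{sec:cpct}).
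\item For every $t$ we have $\liminf D_B^\epsilon(f_t^\epsilon)\ge D_L(f_t)$ (Section~\ref{sec:diss}).
\item The curve $f$ has a grazing rate $W$ with $\cA_L\le\mathsf a^2$ almost everywhere (Section~\ref{sec:action}).
\item The chain rule \eqref{eq:chain} holds for $(f,W)$ (Section~\ref{sec:chain}). It applies because $\int_0^TD_L(f_t)\,dt<\infty$ by (2) and Fatou's lemma.
\end{enumerate}
The lower limits of the three terms on the left of \eqref{eq:EDI} are at least $\cH[f_t]$, $\frac12\int_0^tD_L(f)$ and $\frac12\int_0^t\mathsf a^2$. By \ref{A1} and \eqref{eq:chain},
\[
\cH[f_0]\ge\cH[f_t]+\frac12\int_0^t\big(D_L(f)+\mathsf a^2\big)
=\cH[f_0]+\frac14\int_0^t\!\iint|W+Z|^2+\frac12\int_0^t(\mathsf a^2-\cA_L).
\]
Therefore $W=-Z$, so that $f$ is an H-solution, and $\mathsf a^2=D_L(f)$. As the inequality is an equality, each of the three terms converges to its lower bound.

Take $t=T$. The convergence of $\int_0^T\cA_\epsilon$ to $\int_0^T\mathsf a^2$ makes the convergence of $\sqrt{\cA_\epsilon}$ strong in $L^2$. Next, $(D_L(f)-D_B^\epsilon(f^\epsilon))_+\to0$ in $L^1(0,T)$ by (2) and dominated convergence, and the integrals of the dissipations converge. This proves \eqref{eq:conv2}.

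Now let $t_\epsilon\to t$ along any further subsequence. By \eqref{eq:EDI} and \eqref{eq:conv2},
\[
\limsup\cH[f^\epsilon_{t_\epsilon}]\le\cH[f_0]-\int_0^tD_L(f)=\cH[f_t].
\]
Lemma~\ref{lem:entropy} and (1) give $\cH[f^\epsilon_{t_\epsilon}]\to\cH[f_t]$ and $f^\epsilon_{t_\epsilon}\to f_t$ in $L^1$. Since $t\mapsto f_t\in L^1$ and $t\mapsto\cH[f_t]$ are continuous on the compact interval $[0,T]$, we obtain \eqref{eq:conv1}. The second part of the statement follows from Theorem~\ref{thm:uniq}.
\end{proof}

Because the entropies converge, the limit can be extended to the whole half-line.

\begin{corollary}[Convergence for all times]
Let $\gamma=-3$, and let $f^\epsilon$ be H-gradient flows on $[0,\infty)$ satisfying \ref{A1} and \ref{A2}. Assume that $m_2(f_0^\epsilon)\to m_2(f_0)$, and that $m_q(f_0)<\infty$ and $f_0\in L^p$ with $q>19/2$ and $p>p_q$. Then $\sup_{t\ge0}\|f_t^\epsilon-f_t\|_{L^1}\to0$, where $f$ is the unique H-solution with datum $f_0$.
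\end{corollary}
\begin{proof}
Let $\mu$ be the Maxwellian with the mass, momentum and energy of $f_0$, and write $\cH[g|\mu]=\int g\log(g/\mu)$. By \cite[Theorem 2]{CDH}, a global H-solution of the Landau--Coulomb equation whose datum has a moment of order larger than $19/2$ satisfies $\cH[f_T|\mu]\to0$ as $T\to\infty$.

Each $f^\epsilon$ conserves momentum. Indeed, if $\phi$ is $v_i$ smoothly cut off at $|v|\sim R$, then $\Gamma^\epsilon_\phi\le C/R$ by Lemma~\ref{lem:Gamma} below, and we let $R\to\infty$ in \eqref{eq:CRE} using \eqref{eq:CS}. The energy of $f^\epsilon$ does not increase. Hence \eqref{eq:EDI} and \eqref{eq:conv2} give
\[
\sup_{t\ge T}\cH[f^\epsilon_t|\mu]\le\cH[f_0^\epsilon|\mu]-\frac12\int_0^T\big(D_B^\epsilon(f^\epsilon)+\cA_\epsilon\big)\longrightarrow\cH[f_T|\mu].
\]
Also $\cH[f_t|\mu]\le\cH[f_T|\mu]$ for $t\ge T$. By \eqref{eq:conv1} and Pinsker's inequality, $\limsup_\epsilon\sup_{t\ge0}\|f^\epsilon_t-f_t\|_{L^1}\le2\sqrt{2\cH[f_T|\mu]}$. Let $T\to\infty$.
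\end{proof}

\section{Notations and geometry of grazing collisions}
\label{sec:notation}
For a fixed unit vector $n$, the operator $n\cdot L=(n\times z)\cdot(\nabla-\nabla_*)$ is a linear vector field on $\R^6$. At time $s$, its flow $\mathsf R^n_s$ fixes $v+v_*$ and rotates $z$ about $n$ by the angle $2s$. This flow is a group of rotations of $\R^6$. The same vector fields are central in \cite{GS,DH}. We record the properties that we need.
\begin{itemize}
\item The components of $L$ are skew-adjoint, and they commute with convolution by a radial Gaussian on $\R^6$.
\item $L$ annihilates all functions of $|z|$ and $|X|$. Also $L\Phi=0$ for $\phi=1$, $v_i$, $|v|^2$.
\item We have $\sum_jk_jL_j=0$, and
\begin{equation}
\label{eq:Lbound}
|L\Phi|\le|z|\min\big(2\|\nabla\phi\|_{L^\infty},\,|z|\,\|D^2\phi\|_{L^\infty}\big).
\end{equation}
\end{itemize}
Cut-offs in $|z|$ and in $|X|$ commute with $L$, and the right-hand side of \eqref{eq:Z} is integrable against $\jb X^{-2}$. Consequently \eqref{eq:Z} holds in the sense of tempered distributions on all of $\R^6$.

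Given $X$ with $z\ne0$, we write $\sigma=\cos\theta\,k+\sin\theta\,n\times k$, where $n$ runs over the unit circle of $k^\perp$. With $dn$ the arc length,
\begin{equation}
\label{eq:coords}
X'=\mathsf R^n_{\theta/2}X,\qquad B^\epsilon d\sigma=\alpha\,\beta^\epsilon(\theta)\,d\theta\,dn,\qquad\int n\,dn=0,\qquad\int n\otimes n\,dn=\pi(I-k\otimes k).
\end{equation}
The collision involution $(X,\sigma)\mapsto(X',k)$ preserves $|z|$, $|X|$, $\theta$ and the measure $dX\,d\sigma$. It changes $n$ into $-n$, because $k\times\sigma=\sin\theta\,n$.

\begin{lemma}
\label{lem:Gamma}
Assume \ref{A2}. For $\phi\in C_c^\infty(\R^3)$ let $\Gamma^\epsilon_\phi(X)=\frac14\int_{\Stwo}|\bn\phi|^2B^\epsilon d\sigma$. Then
\[
\Gamma_\phi^\epsilon\le C|z|^{2+\gamma}\min\big(\|\nabla\phi\|_{L^\infty},|z|\,\|D^2\phi\|_{L^\infty}\big)^2\le C_\phi\jb z^{(2+\gamma)_+},
\]
and $\Gamma^\epsilon_\phi\to\frac12\alpha|L\Phi|^2$ pointwise on $\{z\ne0\}$. For every collision rate,
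\begin{equation}
\label{eq:CS}
\frac14\iint\!\int_{\Stwo}|M_t^\epsilon\,\bn\phi|\,d\sigma\le\sqrt{\cA_\epsilon(t)}\,\Big(\iint F_t^\epsilon\,\Gamma_\phi^\epsilon\Big)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\bn\phi=\int_0^{\theta/2}(n\cdot L\Phi)(\mathsf R^n_sX)\,ds$, and $|z|$ is constant along the flow. So \eqref{eq:Lbound} gives the bound. For fixed $X$ we have $\bn\phi=\frac\theta2n\cdot L\Phi+O(\theta^2)$ and $L\Phi\perp k$. Hence $\int|\bn\phi|^2dn=\frac\pi4\theta^2|L\Phi|^2+O(\theta^3)$, and \ref{A2} gives the limit. Finally, \eqref{eq:CS} follows from the Cauchy--Schwarz inequality, the bound $\Lambda\le(F+F')/2$ and the collision involution.
\end{proof}

\begin{remark}
By \eqref{eq:Lbound}, $\alpha|L\Phi|^2\le C\jb z^2$ if $\gamma\ge-2$ and $\nabla\phi$ is bounded, or if $\gamma<-2$ and $D^2\phi$ is bounded. By \eqref{eq:GCE} and approximation, $t\mapsto\int\phi f_t$ is then $\frac12$-H\"older for every curve with a grazing rate. So the limit in Theorem~\ref{thm:main} also has the time regularity stated in \cite{CDW}.
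\end{remark}

\section{Gradient flow structure: the chain rule}
\label{sec:chain}
In this section $\gamma\in[-4,0]$, and $(f,W)$ is as in Theorem~\ref{thm:chain}. For $\delta\in(0,1]$ let $\rho_\delta$ be the centred Gaussian density with covariance $\delta^2I$, on $\R^3$ or on $\R^6$, and let $P_\delta$ be convolution with $\rho_\delta$. We set
\[
g=P_\delta f,\qquad G=gg_*=P_\delta F,\qquad\alpha_\delta=(|z|^2+\delta^2)^{\gamma/2}\le\alpha,\qquad Y^\delta[\psi]=\sqrt{\alpha_\delta G}\,L\Psi .
\]
The function $(|z|^2+\delta^2)^{1/2}$ is $\sqrt2$-Lipschitz on $\R^6$ and is at least $\delta$. Hence, with constants independent of $\delta$,
\begin{equation}
\label{eq:peetre}
\alpha_\delta^{\pm1}(X+\delta \Xi)\le C\jb \Xi^4\alpha_\delta^{\pm1}(X),\qquad P_\delta(\alpha_\delta^{\pm1})\le C\alpha_\delta^{\pm1}.
\end{equation}
We call $\psi$ \emph{tame} if it is locally Lipschitz in $v$ and there is a constant $K$ such that $|\psi|\le K\jb v^2$ and $|\nabla\psi|\le K\jb v$. If $\psi$ depends on time, we require measurability and a common $K$. For $J=(t_1,t_2)$ we denote the scalar product and the norm of $L^2(J\times\R^6)$ by $(\cdot,\cdot)_J$ and $\|\cdot\|_J$. The subscript is omitted when $J=(0,T)$.

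\subsection{A gradient estimate across the singularity}
\begin{lemma}
\label{lem:grad}
There is an absolute constant $C_0$ such that, for all tame $\psi$ and all $\delta\in(0,1]$,
\[
\alpha\,|LP_\delta\Psi|^2\le C_0^2\,P_\delta\big(\alpha_\delta|L\Psi|^2\big)\qquad\text{on }\{z\ne0\}.
\]
Consequently $\|Y[P_\delta\psi]\|_J\le C_0\|Y^\delta[\psi]\|_J$.
\end{lemma}
\begin{proof}
Let $U=LP_\delta\Psi=P_\delta L\Psi$. Fix $X$ and put $N=P_\delta(\alpha_\delta|L\Psi|^2)(X)$.

If $|z|\ge\delta$, then $\alpha\le4\alpha_\delta$ at $X$. The Cauchy--Schwarz inequality and \eqref{eq:peetre} give $\alpha|U|^2\le\alpha NP_\delta(\alpha_\delta^{-1})\le CN$.

Suppose that $0<|z|<\delta$. The function $U=z\times\big(\nabla P_\delta\psi(v)-\nabla P_\delta\psi(v_*)\big)$ is a product of two smooth factors which vanish on the diagonal $\{z=0\}$. So $U$ and $DU$ vanish there. The distance from $X$ to the diagonal is $|z|/\sqrt2$, and Taylor's formula gives
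\[
|U(X)|\le|z|^2\sup_{|\zeta|\le1}|D^2U(X+\delta\zeta)| .
\]
Now
\[
D^2U(X+\delta\zeta)=\delta^{-2}\int_{\R^6} D^2\rho_1(\zeta-\Xi)\,L\Psi(X+\delta \Xi)\,d\Xi,
\]
and $|D^2\rho_1(\zeta-\Xi)|\le Ce^{2|\Xi|}\rho_1(\Xi)$ for $|\zeta|\le1$. By the Cauchy--Schwarz inequality for the measure $\rho_1(\Xi)\,d\Xi$ and by \eqref{eq:peetre},
\[
|D^2U(X+\delta\zeta)|^2\le\frac{CN}{\delta^4}\int_{\R^6}\frac{e^{4|\Xi|}\rho_1(\Xi)}{\alpha_\delta(X+\delta \Xi)}\,d\Xi\le\frac{CN}{\delta^4\alpha_\delta(X)}\le\frac{CN}{\delta^{4+\gamma}} .
\]
Thus $\alpha|U(X)|^2\le C(|z|/\delta)^{4+\gamma}N\le CN$, because $\gamma\ge-4$.

For the last assertion, multiply by $F$, integrate, and move $P_\delta$ onto $F$.
\end{proof}

The next lemma removes a cut-off in velocity using only the second moment. Let $\chi_R(v)=\chi(|v|/R)$ for $R\ge1$, where $0\le\chi\le1$ is smooth, equal to $1$ on $[0,1]$ and equal to $0$ on $[2,\infty)$.

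\begin{lemma}
\label{lem:cutoff}
Fix $\delta$. If $\psi$ is tame and $\|Y^\delta[\psi]\|<\infty$, then $\|Y[P_\delta(\chi_R\psi)]-Y[P_\delta\psi]\|\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:grad} it is enough to show that $\|Y^\delta[\chi_R\psi]-Y^\delta[\psi]\|\to0$. The convergence holds pointwise, so we only need a majorant. By symmetry we may assume $|v_*|\le|v|$. As $\nabla\chi_R(v)$ is parallel to $v$,
\[
L(\chi_R\psi+\chi_{R*}\psi_*)=\chi_RL\Psi+(\chi_R-\chi_{R*})\,z\times\nabla_*\psi_*-\psi\,v_*\times\nabla\chi_R-\psi_*\,v\times\nabla_*\chi_{R*}.
\]
We have $|z|\le2|v|$ and $|\nabla\chi_R|\le C/\jb v$. So the last three terms are bounded by $CK\jb v\jb{v_*}$. This function is square integrable against $\alpha_\delta G\le\delta^\gamma gg_*$.
\end{proof}

\subsection{Mollified rates}
The following convexity argument is a version of those in \cite{E,DH}, with a weight which now depends on $\delta$.

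\begin{lemma}
\label{lem:moll}
Let $V\in L^2((0,T)\times\R^6)$ vanish on $\{F=0\}$, and set
\[
V^\delta_\pm=\alpha_\delta^{\pm1/2}\,G^{-1/2}\,P_\delta\big(\alpha^{\mp1/2}\sqrt F\,V\big).
\]
Then $\|V^\delta_+-V\|\to0$ as $\delta\downarrow0$. If $V$ vanishes on $\{|z|\le r\}$ for some $r>0$, then also $\|V^\delta_--V\|\to0$.
\end{lemma}
\begin{proof}
Since $G=P_\delta F$, the Cauchy--Schwarz inequality gives $|V^\delta_\pm|^2\le Q_\delta:=\alpha_\delta^{\pm1}P_\delta(\alpha^{\mp1}|V|^2)$. The Gaussian means of a function which is integrable against $\jb X^{-4}$ converge almost everywhere. Hence $Q_\delta\to|V|^2$ a.e., and $V^\delta_\pm\to V$ a.e.\ on $\{F>0\}$. On $\{F=0\}$ the bound by $Q_\delta$ shows that $V^\delta_\pm\to0=V$ a.e. Moreover,
\[
\int_0^T\!\iint Q_\delta=\int_0^T\!\iint\alpha^{\mp1}P_\delta(\alpha_\delta^{\pm1})\,|V|^2\longrightarrow\|V\|^2 .
\]
Indeed, by \eqref{eq:peetre} the factor $\alpha^{\mp1}P_\delta(\alpha_\delta^{\pm1})$ tends to $1$ on $\{z\ne0\}$ and is at most $C(\alpha_\delta/\alpha)^{\pm1}$. In both cases this is bounded on $\{V\neq0\}$, uniformly in $\delta$. We conclude by dominated convergence with the $L^1$-convergent majorants $2Q_\delta+2|V|^2$.
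\end{proof}

By \eqref{eq:Z} we have $LG=P_\delta LF=P_\delta(\alpha^{-1/2}\sqrt F\,Z)$. Therefore
\begin{equation}
\label{eq:Zdelta}
Y^\delta[\log g]=Z^\delta_+\longrightarrow Z\quad\text{in }L^2((0,T)\times\R^6).
\end{equation}
For fixed $\delta$ the function $\log g$ is tame. This is known (see \cite{PW}), and the proof is short. We have $g\le C\delta^{-3}$, and Jensen's inequality gives $\log g\ge-C_\delta\jb v^2$. Since $\rho_\delta(v-w)$ is a decreasing function of $|v-w|$, Chebyshev's correlation inequality gives
\[
\delta^2|\nabla g(v)|\le\int|v-w|\,\rho_\delta(v-w)f(w)\,dw\le g(v)\int|v-w|f(w)\,dw\le C\jb v\,g(v).
\]

We shall use the entropy density $r\log r$ and, for $\lambda\ge1$, its truncations
\[
h_\lambda(r)=\Big(r\log\frac r\lambda-r+\lambda\Big)\one_{\{r>\lambda\}},\qquad h_\lambda'(r)=\log_+\frac r\lambda .
\]

\begin{proposition}
\label{prop:approx}
There is a function $\omega(\delta)$, which depends only on $(f,W)$ and tends to $0$ with $\delta$, with the following property. Let $h(r)=r\log r$ or $h=h_\lambda$, let $\psi=h'(g)$, and suppose that $\|Y^\delta[\psi]\|<\infty$. Then for every $J=(t_1,t_2)\subset(0,T)$,
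\[
\Big|\int h(g_{t_2})-\int h(g_{t_1})-\frac12\big(W,Y^\delta[\psi]\big)_J\Big|\le\omega(\delta)\,\|Y^\delta[\psi]\|_J .
\]
\end{proposition}
\begin{proof}
By \eqref{eq:Lbound} we have $|Y[\phi]|\le C\|\phi\|_{C^2}\jb z\sqrt F$, so \eqref{eq:GCE} extends to Schwartz functions. Take $\phi=\rho_\delta(w-\cdot)$. We find that $t\mapsto g_t(w)$ is absolutely continuous, with
\[
\partial_tg_t(w)=\frac12\iint W_t\cdot Y[\rho_\delta(w-\cdot)],\qquad|\partial_tg_t(w)|\le C_\delta\sqrt{\cA_L(t)} .
\]
On $[0,T]\times\operatorname{supp}\chi_R$ the function $g$ lies between two positive constants. The ordinary chain rule and Fubini's theorem give
\[
\int\chi_R\,h(g_{t_2})-\int\chi_R\,h(g_{t_1})=\frac12\big(W,Y[P_\delta(\chi_R\psi)]\big)_J .
\]
Here $\psi$ is tame and $|h(g)|\le C_\delta\jb v^2g$. By Lemma~\ref{lem:cutoff} we may let $R\to\infty$:
\begin{equation}
\label{eq:exact}
\int h(g_{t_2})-\int h(g_{t_1})=\frac12\big(W,Y[P_\delta\psi]\big)_J .
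\end{equation}
For $r>0$ let $V=W\one_{\{|z|>r\}}$. As $LP_\delta\Psi=P_\delta L\Psi$ and $P_\delta$ is symmetric, $(V,Y[P_\delta\psi])_J=(V^\delta_-,Y^\delta[\psi])_J$. We estimate the contribution of $W-V$ by Lemma~\ref{lem:grad} and obtain
\[
\big|\big(W,Y[P_\delta\psi]-Y^\delta[\psi]\big)_J\big|\le\Big(\|V_-^\delta-V\|+(1+C_0)\|W\one_{\{|z|\le r\}}\|\Big)\|Y^\delta[\psi]\|_J .
\]
Let $\omega(\delta)$ be the infimum of the bracket over $r>0$. It tends to $0$ by Lemma~\ref{lem:moll}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Take $h(r)=r\log r$ in Proposition~\ref{prop:approx}. By \eqref{eq:Zdelta}, $\cH[g_{t_2}]-\cH[g_{t_1}]\to\frac12(W,Z)_J$. For every $t$ we have $\cH[g_t]\to\cH[f_t]$ in $(-\infty,+\infty]$, by Jensen's inequality and lower semicontinuity. The entropy is finite at one time, so it is finite at all times and \eqref{eq:chain} holds. In particular $t\mapsto\cH[f_t]$ is continuous, and Lemma~\ref{lem:entropy} gives $f\in C([0,T];L^1)$.

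The functions $\psi=v_i$ and $\psi=|v|^2$ are tame, and $Y^\delta[\psi]=Y[P_\delta\psi]=0$. The argument for \eqref{eq:exact}, applied to $\int\chi_R\psi g_t$, shows that $\int\psi g_t$ is constant. Hence so is $\int\psi f_t$.

Finally, by \eqref{eq:chain},
\[
\cH[f_t]-\cH[f_0]+\frac12\int_0^t\big(D_L(f)+\cA_L\big)=\frac14\|W+Z\|_{(0,t)}^2 .
\]
Both H-gradient flows and H-solutions satisfy the hypotheses of the theorem, and this identity shows that the EDI holds if and only if $W=-Z$.
\end{proof}

\begin{remark}
Suppose only that $\int_0^T\sqrt{\cA_L}\,(1+\sqrt{D_L})\,dt<\infty$. Parametrise the curve by arc length, and then change time by $d\tau=dt/(1+\sqrt{D_L})$. Both $\cA_L$ and $D_L$ become integrable, so \eqref{eq:chain} still holds. This is the strong upper gradient property which is assumed in \cite{CDW}.
\end{remark}

\section{Compactness of curves}
\label{sec:cpct}
Weak compactness is all that we need. This is why no lower bound on $\beta^\epsilon$ appears.

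\begin{proposition}
\label{prop:cpct}
Assume \ref{A2} and \eqref{eq:bounds}. Along a subsequence, there is a curve $f$ such that $f^\epsilon_{t_\epsilon}\rightharpoonup f_t$ weakly in $L^1$ whenever $t_\epsilon\to t$. For all $t$ and all $\phi\in C_c^\infty(\R^3)$,
\begin{equation}
\label{eq:normconv}
\iint F_t^\epsilon\,\Gamma^\epsilon_\phi\longrightarrow\frac12\iint\alpha F_t\,|L\Phi|^2 .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:bounds} and the Dunford--Pettis theorem, all the $f^\epsilon_t$ lie in one weakly compact subset of $L^1$. By \eqref{eq:CRE}, Lemma~\ref{lem:Gamma} and \eqref{eq:bounds}, we have $|\int\phi\,(f^\epsilon_{t_2}-f^\epsilon_{t_1})|\le C_\phi|t_2-t_1|^{1/2}$ for $\phi\in C_c^\infty$. The first claim follows from the Arzel\`a--Ascoli theorem, applied to a countable dense set of test functions.

For fixed $t$, the densities $F_t^\epsilon$ have bounded entropy and second moment on $\R^6$. So they are equi-integrable and converge to $F_t$ weakly in $L^1$. The functions $\Gamma^\epsilon_\phi$ converge a.e.\ and are bounded by $C\jb X^{(2+\gamma)_+}$, with $(2+\gamma)_+<2$. The region $\{|X|>R\}$ therefore contributes $o(1)$ to \eqref{eq:normconv} as $R\to\infty$, uniformly in $\epsilon$. On $\{|X|\le R\}$ we conclude by Egorov's theorem and equi-integrability.
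\end{proof}

\section{Lower semicontinuity of the dissipations}
\label{sec:diss}
As in \cite{CDW}, we bound the dissipation from below by duality. The expression used there is affine in $\sqrt F$, which calls for strong compactness. We use one which is affine in $F$.

\begin{proposition}
\label{prop:diss}
Assume \ref{A2}. If probability densities $f^\epsilon$ converge narrowly to a probability density $f$, then $\liminf_{\epsilon\downarrow0}D_B^\epsilon(f^\epsilon)\ge D_L(f)$.
\end{proposition}
\begin{proof}
Fix $\eta\in C_c^\infty(\{z\ne0\};\R^3)$ and set
\[
u(X,\sigma)=\frac\theta4\,n\cdot\big(\eta(X)+\eta(X')\big).
\]
This function is odd under the collision involution. It vanishes unless $X$ lies in a fixed compact subset of $\{z\ne0\}$. For any density,
\[
(F'-F)\log\frac{F'}F=\frac{(F'-F)^2}{\Lambda}\ge2(F'-F)\,u-\frac{F+F'}2\,u^2 .
\]
The left-hand side is non-negative, so we may restrict the integral defining $D_B^\epsilon$ to $\{\theta>\theta_0\}$. There each term on the right is integrable, and the involution gives
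\[
D_B^\epsilon(f^\epsilon)\ge-\iint\alpha F^\epsilon\int_{\theta_0}^{\pi/2}\beta^\epsilon(\theta)\int\Big(u+\frac{u^2}4\Big)dn\,d\theta .
\]
By \eqref{eq:coords}, uniformly in $X$ and $n$,
\[
u=\frac\theta2\,n\cdot\eta+\frac{\theta^2}8\sum_{i,j}n_in_jL_j\eta_i+O(\theta^3).
\]
We integrate in $n$, using \eqref{eq:coords} and $\sum_jk_jL_j=0$. With $L\cdot\eta=\sum_iL_i\eta_i$, this gives
\[
\int\Big(u+\frac{u^2}4\Big)dn\le\frac\pi8\,\theta^2\Big(L\cdot\eta+\frac12|\eta|^2\Big)+C_\eta\theta^3 .
\]
Let $\theta_0\downarrow0$ and then $\epsilon\downarrow0$. Since $F^\epsilon\to F$ narrowly, \ref{A2} yields
\[
\ell:=\liminf_{\epsilon\downarrow0}D_B^\epsilon(f^\epsilon)\ge-\iint\alpha F\,L\cdot\eta-\frac12\iint\alpha F|\eta|^2 .
\]
Suppose that $\ell<\infty$. Optimising over the multiples of $\eta$, we get $|\iint\alpha F\,L\cdot\eta|\le\sqrt{2\ell}\,\|\sqrt{\alpha F}\eta\|_{L^2}$. By the Riesz theorem there is a field $Z$, vanishing on $\{F=0\}$, such that $\iint|Z|^2\le2\ell$ and $-\iint\alpha F\,L\cdot\eta=\iint\sqrt{\alpha F}\,Z\cdot\eta$ for all $\eta$. As $L\alpha=0$, this is \eqref{eq:Z}. Hence $D_L(f)\le\ell$.
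\end{proof}

\section{Lower semicontinuity of the actions}
\label{sec:action}
\begin{proposition}
\label{prop:action}
In the setting of Proposition~\ref{prop:cpct}, suppose that $\sqrt{\cA_\epsilon}\rightharpoonup\mathsf a$ weakly in $L^2(0,T)$. Then $f$ has a grazing rate with $\cA_L\le\mathsf a^2$ almost everywhere.
\end{proposition}
\begin{proof}
Let $\phi(t,v)$ be a finite sum of products of a function in $C_c^\infty(0,T)$ and a function in $C_c^\infty(\R^3)$. By \eqref{eq:CRE} and \eqref{eq:CS},
\[
\Big|\int_0^T\!\!\int f^\epsilon\,\partial_t\phi\Big|\le\int_0^T\sqrt{\cA_\epsilon(t)}\,\Big(\iint F_t^\epsilon\,\Gamma^\epsilon_{\phi_t}\Big)^{1/2}dt .
\]
The last factor is uniformly bounded, and by \eqref{eq:normconv} it converges for every $t$. So it converges strongly in $L^2(0,T)$, and
\[
\Big|\int_0^T\!\!\int f\,\partial_t\phi\Big|\le\frac1{\sqrt2}\,\big\|\mathsf a\,Y[\phi]\big\|_{L^1(0,T;L^2(\R^6))} .
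\]
By the Hahn--Banach theorem there is $V\in L^\infty(0,T;L^2(\R^6;\R^3))$, of norm at most $1/\sqrt2$, such that
\[
-\int_0^T\!\!\int f\,\partial_t\phi=\int_0^T\mathsf a\iint V\cdot Y[\phi]\,dt
\]
for all such $\phi$. Set $W=2\mathsf aV\one_{\{F>0\}}$. Then $\cA_L\le\mathsf a^2$, and \eqref{eq:GCE} holds because $f$ is narrowly continuous.
\end{proof}

\section{Regularity and uniqueness of the limit}
\label{sec:uniq}
In this section $\gamma\in[-3,-2]$, $q>5$, and $f$ is an arbitrary H-solution on $[0,T]$. By Theorem~\ref{thm:chain}, $f$ is also an H-solution on every subinterval. Moreover, $m_2(f_t)$, $\cH[f_t]$ and $\int_0^TD_L(f_t)\,dt$ are controlled by upper bounds for $m_2(f_0)$ and $\cH[f_0]$.

\subsection{Truncated entropies}
For $\lambda\ge1$ we set $u_\lambda=(\sqrt f-\sqrt\lambda)_+$ and
\[
E_\lambda(t)=\int h_\lambda(f_t),\qquad N_\lambda(t)=\int(f_t-\lambda)_+,\qquad S_\lambda(t)=\big\|\jb v^{-5/3}u_\lambda(t)^2\big\|_{L^3}.
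\]
The formal computation behind the next inequality is that of \cite{GGIV}. Proposition~\ref{prop:approx} justifies it for every H-solution.

\begin{proposition}
\label{prop:trunc}
There are $\lambda_0\ge1$ and $c,C>0$, depending only on upper bounds for $m_2(f_0)$ and $\cH[f_0]$, such that for all $\lambda\ge\lambda_0$ and $0\le t_1\le t_2\le T$,
\begin{equation}
\label{eq:trunc}
E_\lambda(t_2)+c\int_{t_1}^{t_2}S_\lambda\,dt\le E_\lambda(t_1)+C\lambda\int_{t_1}^{t_2}N_\lambda\,dt .
\end{equation}
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{sec:chain}, with $W=-Z$ and $\psi=\log_+(g/\lambda)$. Since $\psi$ is tame and $\alpha_\delta|z|^2$ is bounded, we have $\|Y^\delta[\psi]\|<\infty$.

Fix a time. Let $\xi=\nabla\log g$ and $\Omega=\{g>\lambda\}$. The set $\Omega$ is bounded and $\nabla\psi=\xi\one_\Omega$. Define
\begin{gather*}
\mathcal P=\iint_{\Omega\times\Omega}\alpha_\delta G\,|z\times(\xi-\xi_*)|^2,\qquad
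\mathcal Q=\iint_{\Omega\times\Omega^c}\alpha_\delta G\,|z\times\xi|^2,\\
\mathcal R=\iint_{\Omega\times\Omega^c}\alpha_\delta G\,(z\times\xi)\cdot(z\times\xi_*).
\end{gather*}
Splitting $\R^6$ according to whether $v$ and $v_*$ belong to $\Omega$, we find
\begin{equation}
\label{eq:PQR}
\iint|Y^\delta[\psi]|^2=\mathcal P+2\mathcal Q,\qquad\iint Y^\delta[\log g]\cdot Y^\delta[\psi]=\mathcal P+2\mathcal Q-2\mathcal R .
\end{equation}

We first bound $\mathcal R$. The matrix $a_\delta=\alpha_\delta(|z|^2I-z\otimes z)$ is smooth and bounded, with bounded derivatives. Two integrations by parts give
\[
\mathcal R=\iint a_\delta\nabla(g-\lambda)_+\cdot\nabla_*\min(g_*,\lambda)=\iint c_\delta(z)\,(g-\lambda)_+\min(g_*,\lambda),
\]
where
\[
c_\delta=-\sum_{i,j}\partial_{z_i}\partial_{z_j}(a_\delta)_{ij}=2\nabla_z\cdot(\alpha_\delta z)=2\alpha_\delta\,\frac{(3+\gamma)|z|^2+3\delta^2}{|z|^2+\delta^2}\ge0 .
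\]
The divergence theorem gives $\int_{|z|\le1}c_\delta\,dz\le8\pi$, and $c_\delta\le6$ for $|z|\ge1$. Hence $\mathcal R\le(8\pi\lambda+6)\int(g-\lambda)_+$.

Next we bound $\mathcal Q$ from below. We have $\cH[g]\le\cH[f_0]$ and $m_2(g)\le m_2(f_0)+3$. Let $\lambda_0$ be given by Lemma~\ref{lem:ell}, and let $u=(\sqrt g-\sqrt\lambda)_+$, so that $u^2\le(g-\lambda)_+$. For $\lambda\ge\lambda_0$, Lemmas~\ref{lem:ell} and~\ref{lem:sob} give
\[
\mathcal Q\ge c\int\jb v^{-3}\big(|\nabla u|^2+|v\times\nabla u|^2\big)\ge c'\big\|\jb v^{-5/3}u^2\big\|_{L^3}-C\int(g-\lambda)_+ .
\]

Now let $J=(t_1,t_2)$, $y=\|Y^\delta[\psi]\|_J$ and $\omega_1=\omega(\delta)+\frac12\|Y^\delta[\log g]-Z\|$. By Proposition~\ref{prop:approx} and \eqref{eq:PQR},
\[
\int h_\lambda(g_{t_2})-\int h_\lambda(g_{t_1})\le-\frac{y^2}2+\int_J\mathcal R\,dt+\omega_1y\le-\frac{y^2}4+\int_J\mathcal R\,dt+\omega_1^2 .
\]
Since $y^2\ge2\int_J\mathcal Q\,dt$, this is \eqref{eq:trunc} with $g$ in place of $f$ and with the extra term $\omega_1^2$. That term tends to $0$ with $\delta$, by \eqref{eq:Zdelta}. We pass to the limit using Jensen's inequality on the right-hand side and Fatou's lemma on the left-hand side.
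\end{proof}

\subsection{A bound for short times}
\begin{proposition}
\label{prop:local}
Let $p>p_q$, and suppose that $\|f_0\|_{L^p}\le K$ and $\sup_tm_q(f_t)\le K$. There are $T_0\in(0,1]$, $C>0$ and $\kappa\in(0,1)$, depending only on $p$, $q$ and $K$, such that
\[
\|f_t\|_{L^\infty}\le Ct^{-\kappa}\qquad\text{for }0<t\le T_1:=\min(T,T_0).
\]
\end{proposition}
\begin{proof}
All constants depend only on $p,q,K$; note that $K$ controls $\cH[f_0]$. Put
\[
s=\frac23-\frac5{3q},\qquad\nu=\frac23+s(p-1).
\]
The condition $p>p_q$ is equivalent to $\nu>1$. For $\lambda\ge\lambda_0$ and $0\le\tau\le T_1$ let
\[
U(\lambda,\tau)=\max\Big(\sup_{t\in[\tau,T_1]}E_\lambda(t),\ c\int_\tau^{T_1}S_\lambda\,dt\Big).
\]
This quantity is non-increasing in both arguments. By \eqref{eq:trunc} it is finite, and
\begin{equation}
\label{eq:U}
U(\lambda,\tau)\le E_\lambda(t_1)+C\lambda\int_{t_1}^{T_1}N_\lambda\,dt\qquad\text{for all }t_1\in[0,\tau].
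\end{equation}

\emph{Step 1: a superlinear estimate.} We have $u_\lambda^2\le f$. We also have $u_\lambda^2\le h_\lambda(f)$, because $x\log\frac xy-x+y\ge(\sqrt x-\sqrt y)^2$. Two applications of H\"older's inequality give
\[
\int u_\lambda^{10/3}\le S_\lambda\Big(\int\jb v^{5/2}u_\lambda^2\Big)^{2/3}\le S_\lambda\,K^{5/(3q)}E_\lambda^{\,s} .
\]
Let $\mu>\lambda$. On $\{f>\mu\}$ we have $u_\lambda\ge\sqrt f\,(1-\sqrt{\lambda/\mu})\ge\frac{\mu-\lambda}{2\mu}\sqrt f$ and
\[
h_\mu(f)+(f-\mu)=f\log\frac f\mu\le\frac32\,\mu^{-2/3}f^{5/3}.
\]
Therefore
\begin{equation}
\label{eq:super}
\int_\tau^{T_1}(E_\mu+N_\mu)\,dt\le C\Big(\frac\mu{\mu-\lambda}\Big)^{10/3}\mu^{-2/3}\,U(\lambda,\tau)^{1+s}.
\end{equation}

\emph{Step 2: decay in $\lambda$.} Let $K_1=K^p/(p-1)$. Then $E_\lambda(0)\le\int f_0\log_+(f_0/\lambda)\le K_1\lambda^{1-p}$. By \eqref{eq:U} and \eqref{eq:super},
\[
U(2\lambda,0)\le K_1(2\lambda)^{1-p}+C\lambda^{1/3}U(\lambda,0)^{1+s}.
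\]
If $U(\lambda,0)\le2K_1\lambda^{1-p}$, then the last term is at most $C\lambda^{1-\nu}\lambda^{1-p}$. As $\nu>1$, there is $\lambda_1\ge\lambda_0$, independent of $T_1$, such that for $\lambda\ge\lambda_1$
\[
U(\lambda,0)\le2K_1\lambda^{1-p}\quad\Longrightarrow\quad U(2\lambda,0)\le2K_1(2\lambda)^{1-p}.
\]
Since $N_\lambda\le1$, \eqref{eq:U} also gives $U(\lambda_1,0)\le K_1\lambda_1^{1-p}+C\lambda_1T_0$. We choose $T_0\le1$ so that $C\lambda_1T_0\le K_1\lambda_1^{1-p}$. Induction over $\lambda=2^j\lambda_1$ and monotonicity then yield
\begin{equation}
\label{eq:decay}
U(\lambda,0)\le C\lambda^{1-p}\qquad\text{for all }\lambda\ge\lambda_1 .
\end{equation}

\emph{Step 3: De Giorgi iteration.} Fix $\tau\in(0,T_1]$ and $\lambda\ge\lambda_1$. Let $\mu_j=(2-2^{-j})\lambda$, $\tau_j=(1-2^{-j})\tau$ and $U_j=U(\mu_j,\tau_j)$. We write \eqref{eq:U} for $(\mu_{j+1},\tau_{j+1})$, average over $t_1\in[\tau_j,\tau_{j+1}]$, and use \eqref{eq:super}. This gives
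\[
U_{j+1}\le\Big(\frac{2^{j+1}}\tau+C\lambda\Big)\int_{\tau_j}^{T_1}(E_{\mu_{j+1}}+N_{\mu_{j+1}})\,dt\le\Theta\,32^jU_j^{1+s},\qquad\Theta=C\Big(\lambda+\frac1\tau\Big)\lambda^{-2/3}.
\]
If $\Theta U_0^s\le32^{-1/s}$, then $U_j\le32^{-j/s}U_0$ by induction. By \eqref{eq:decay}, $\Theta U_0^s\le C(\lambda+\tau^{-1})\lambda^{-\nu}$. Since $\nu>1$ and $\tau\le1$, the condition holds for $\lambda=C_1\tau^{-1/\nu}$ with $C_1$ large. Then $E_{2\lambda}(\tau)\le U_j\to0$, which means that $f_\tau\le2\lambda$. This is the claim, with $\kappa=1/\nu$.
\end{proof}

\subsection{Moments and the weak formulation}
For a test function $\phi$ we have
\[
\mathcal K\phi:=\alpha\,L\cdot L\Phi=a(z):(D^2\phi+D^2\phi_*)-4\alpha\,z\cdot(\nabla\phi-\nabla_*\phi_*).
\]
Let $\vartheta_r=1-\chi(2|z|/r)$. This function vanishes for $|z|\le r/2$ and equals $1$ for $|z|\ge r$. Since $L$ commutes with functions of $|z|$ and $|X|$, \eqref{eq:Z} allows us to integrate by parts away from the diagonal. Thus, for $\phi\in C_c^\infty(\R^3)$,
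\begin{equation}
\label{eq:split}
\frac d{dt}\int\phi f_t=\frac12\iint\vartheta_rF\,\mathcal K\phi-\frac12\iint(1-\vartheta_r)\,Z\cdot Y[\phi].
\end{equation}
Propagation of moments is known \cite{D,CDH}. We include a short proof in our setting.

\begin{lemma}
\label{lem:mom}
The quantity $\sup_{t\le T}m_q(f_t)$ is bounded in terms of $q$, $T$ and upper bounds for $m_q(f_0)$ and $\cH[f_0]$.
\end{lemma}
\begin{proof}
Let $\zeta$ be smooth, concave and non-decreasing, with $\zeta(x)=x$ on $[0,1]$ and $\zeta$ constant on $[3,\infty)$. For $R\ge1$ the function $\phi=R\,\zeta(\jb v^q/R)$ differs from an element of $C_c^\infty$ by a constant. Uniformly in $R$ we have $|\nabla\phi|+|D^2\phi|\le C\phi$, and $\phi(v)\le C\phi(w)$ when $|v-w|\le1$. Hence $|\mathcal K\phi|\le C(\phi+\phi_*)$ for $|z|\ge1/2$. By the mean value theorem, $\alpha|L\Phi|^2\le C|z|^{4+\gamma}\phi\phi_*\le C\phi\phi_*$ for $|z|\le1$. So \eqref{eq:split} with $r=1$ gives
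\[
\frac d{dt}\int\phi f_t\le C\big(1+\sqrt{D_L(f_t)}\big)\int\phi f_t .
\]
Apply Gr\"onwall's lemma and let $R\to\infty$.
\end{proof}

We have $|\mathcal K\phi|\le C\|D^2\phi\|_{L^\infty}|z|^{2+\gamma}$. On any time interval where $f\in L^1_tL^\infty_v$, we may therefore let $r\downarrow0$ in \eqref{eq:split}. We obtain the usual weak formulation
\begin{equation}
\label{eq:weak}
\int\phi\,(f_{t_2}-f_{t_1})=\frac12\int_{t_1}^{t_2}\!\iint F\,\mathcal K\phi\,dt .
\end{equation}
By approximation it holds for all $\phi\in C^2$ with bounded second derivatives.

\subsection{Continuation}
We use the following published results, which hold for $\gamma\in[-3,-2]$.
\begin{enumerate}[label=(\textbf{R\arabic*})]
\item\label{R1} (Fournier \cite[Theorem 2]{F} for $\gamma=-3$, Fournier and Gu\'erin \cite{FG} for $\gamma>-3$.) Let $f$ and $g^j$ be curves on $[0,T']$ which belong to $L^1(0,T';L^\infty)$ and satisfy \eqref{eq:weak}. Suppose that $\sup_j\int_0^{T'}\|g^j_t\|_{L^\infty}dt<\infty$ and that $g^j_0\to f_0$ in the quadratic Wasserstein distance. Then $g^j_t\to f_t$ in that distance for all $t\le T'$.
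\item\label{R2} (Guillen and Silvestre \cite[Theorems 1.1 and 1.2]{GS}.) For a smooth initial datum bounded by a Maxwellian, \eqref{eq:landau} has a global classical solution $g$. For $t>0$ it is strictly positive, belongs to the Schwartz class and is bounded by a Maxwellian. Its Fisher information $i(g_t)=\int|\nabla g_t|^2/g_t$ is non-increasing.
\item\label{R3} (Desvillettes \cite{D}.) For a probability density $f$ we have $\int\jb v^\gamma|\nabla\sqrt f|^2\le C(1+D_L(f))$, where $C$ depends only on $\gamma$ and on upper bounds for $m_2(f)$ and $\cH[f]$.
\end{enumerate}
The solutions in \ref{R2} are in particular H-solutions.

\begin{proof}[Proof of Theorem~\ref{thm:uniq}(ii)]
Let $g_0^j$ be $P_{1/j}(f_0\one_{\{|v|\le j\}})$, normalised to have mass one. These data are bounded in $L^p$, have bounded $q$-th moments, and converge to $f_0$ in $L^1$. As $q>2$, they also converge in the quadratic Wasserstein distance. Let $g^j$ be the solutions given by \ref{R2}. We claim that, for some $\kappa<1$ and uniformly in $j$,
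\begin{equation}
\label{eq:gj}
\|g_t^j\|_{L^\infty}\le Ct^{-\kappa}\qquad\text{for }0<t\le T.
\end{equation}
By Lemma~\ref{lem:mom} the moments $m_q(g^j_t)$ are uniformly bounded on $[0,T]$. Proposition~\ref{prop:local} gives \eqref{eq:gj} for $t\le\min(T,T_0)$, with $T_0$ independent of $j$. So assume that $T_0<T$.

To produce a bound on the Fisher information we use a weighted entropy; compare \cite{DGGL,Ji2}. Drop the index $j$ and write the equation as $\partial_tg=\nabla\cdot(A\nabla g-bg)$, with $A=a*g$ and $b=\nabla\cdot A$. With $w=\jb v^3$, integration by parts gives
\[
\frac d{dt}\int w\,g\log g+\int w\,\frac{A\nabla g\cdot\nabla g}{g}=-\int w\,g\,\nabla\cdot b+\int g\log g\,\big(A:D^2w+2b\cdot\nabla w\big).
\]
Here $-\nabla\cdot b$ equals $8\pi g$ if $\gamma=-3$, and $2(3+\gamma)|\cdot|^\gamma*g$ otherwise. On $[T_0/2,T_0]$ the function $g$ is uniformly bounded, and hence so are $A$, $b$ and $\nabla\cdot b$. There we also have $g|\log g|\le C\jb vg+Ce^{-\jb v/2}$, so $\int wg|\log g|\le C$. Finally $wA\ge cI$ by Lemma~\ref{lem:ell}. It follows that $\int_{T_0/2}^{T_0}i(g_t)\,dt\le C$.

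By \ref{R2} and Sobolev's inequality, $\|g_t\|_{L^3}\le C\,i(g_t)\le C$ for $t\ge T_0$. The $L^3$ bound also holds on $[T_0/2,T_0]$, where $g$ is bounded. Since $3>p_q$, we may apply Proposition~\ref{prop:local} with $p=3$ starting from time $t-\tau$, for a fixed small $\tau\le T_0/2$. This bounds $\|g_t\|_{L^\infty}$ for $t\in[T_0,T]$ and proves \eqref{eq:gj}.

Now let $t^*$ be the supremum of the times $T'\le T$ such that $f\in L^1(0,T';L^\infty)$. By Lemma~\ref{lem:mom} and Proposition~\ref{prop:local}, $t^*>0$. By \eqref{eq:weak}, \eqref{eq:gj} and \ref{R1}, $g_t^j\to f_t$ narrowly for $t<t^*$. So $f$ satisfies \eqref{eq:gj} on $(0,t^*)$, and also at $t^*$ by narrow continuity. If $t^*<T$, Proposition~\ref{prop:local} applied from time $t^*$ contradicts the definition of $t^*$. Hence $t^*=T$, which proves the bound. Every H-solution with datum $f_0$ is thus the limit of the same sequence $g^j$, and uniqueness follows.
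\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}(i)]
By \eqref{eq:trunc}, $S_{\lambda_0}(t_0)<\infty$ for almost every $t_0$. Let $p=\frac{3q+5}{q+5}$. The inequality $p>p_q$ is equivalent to $q>5$. At such a time $t_0$, H\"older's inequality and Lemma~\ref{lem:mom} give
\[
\int u_{\lambda_0}^{2p}\le\Big(\int\jb v^{-5}u_{\lambda_0}^6\Big)^{\frac q{q+5}}\Big(\int\jb v^qu_{\lambda_0}^2\Big)^{\frac5{q+5}}<\infty .
\]
As $f\le4u_{\lambda_0}^2$ on $\{f\ge4\lambda_0\}$, we get $f_{t_0}\in L^p$. Part (ii) applies on $[t_0,T]$, and $t_0$ can be taken arbitrarily small. So $f$ is bounded on $[\tau,T]\times\R^3$ for every $\tau>0$.

The rest is the standard interior theory of linear parabolic equations \cite{LSU}. By \ref{R3}, $\nabla f\in L^2_{\rm loc}((0,T)\times\R^3)$. By \eqref{eq:weak}, $f$ is a weak solution of $\partial_tf=\nabla\cdot(A\nabla f-bf)$, with $A=a*f$ and $b=\nabla\cdot A$. These coefficients are bounded for $t\ge\tau$, and $A$ is locally uniformly elliptic by Lemma~\ref{lem:ell}. By the De Giorgi--Nash theorem, $f$ is locally H\"older continuous.

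In the convolutions, write $f=\chi_Rf+(1-\chi_R)f$. For $|v|<R/2$ the second part contributes terms which are smooth in $v$, and whose $v$-derivatives of all orders are locally Lipschitz in $t$ by \eqref{eq:weak}. The first part is convolved with locally integrable kernels. Hence, if the $v$-derivatives of $f$ up to order $l$ are locally H\"older continuous, then so are those of $A$ and $b$. The Schauder estimates for equations in divergence form then give the same for $f$ up to order $l+1$. By induction $f$ is smooth in $v$, and the equation shows that $\partial_tf$ is continuous.
\end{proof}

\appendix
\section{Some inequalities}
\label{sec:app}
\begin{lemma}
\label{lem:entropy}
Every probability density satisfies $\int f\log_-f\le Cm_2(f)$. If $f_j\to f$ narrowly and the second moments are bounded, then $\cH[f]\le\liminf\cH[f_j]$. If moreover $\limsup\cH[f_j]\le\cH[f]<\infty$, then $f_j\to f$ in $L^1$.
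\end{lemma}
\begin{proof}
The first two statements are classical. For the third, we apply Pinsker's inequality to $f_j$ and to $f$, each relative to $(f_j+f)/2$. This gives
\[
\frac14\|f_j-f\|_{L^1}^2\le\cH[f_j]+\cH[f]-2\cH\Big[\frac{f_j+f}2\Big].
\]
By lower semicontinuity, the upper limit of the right-hand side is at most $0$.
\end{proof}

The next lemma is a form of the usual ellipticity estimate for the Landau equation. We set $\alpha_0=\alpha$.

\begin{lemma}
\label{lem:ell}
Let $g$ be a probability density with $m_2(g)\le K$ and $\cH[g]\le K$. There are $\lambda_0\ge1$ and $c>0$, depending only on $K$, such that for $\gamma\in[-3,0]$, $\delta\in[0,1]$ and $v,\xi\in\R^3$,
\[
\int_{\{g_*\le\lambda_0\}}\alpha_\delta\,|z\times\xi|^2g_*\,dv_*\ge c\jb v^{-3}\big(|\xi|^2+|v\times\xi|^2\big).
\]
\end{lemma}
\begin{proof}
Choose $R$ and $\lambda_0$, depending only on $K$, so that $\tilde g=g\one_{\{g\le\lambda_0,\,|v|\le R\}}$ has mass at least $\frac12$. For $|v_*|\le R$ we have $\alpha_\delta\ge\jb z^{-3}\ge c\jb v^{-3}$. If $\bar v$ is the barycentre of $\tilde g$, then
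\[
\int|z\times\xi|^2\tilde g_*\,dv_*\ge\frac12|(v-\bar v)\times\xi|^2+\int|(v_*-\bar v)\times\xi|^2\tilde g_*\,dv_* .
\]
The cylinder of radius $r$ around the line $\bar v+\R\xi$ has $\tilde g$-mass at most $2\pi r^2R\lambda_0$. Choose $r$ so that this equals $\frac14$. Then the last integral is at least $r^2|\xi|^2/4$. We conclude with $|v\times\xi|\le|(v-\bar v)\times\xi|+R|\xi|$.
\end{proof}

The weight $\jb v^{-5/3}$ in the last lemma is the one found by Ji \cite{Ji1} in his lower bound for the Coulomb dissipation.

\begin{lemma}
\label{lem:sob}
For every compactly supported Lipschitz function $u$ on $\R^3$,
\[
\big\|\jb v^{-5/3}u^2\big\|_{L^3}\le C\int\jb v^{-3}\big(|\nabla u|^2+|v\times\nabla u|^2+u^2\big).
\]
\end{lemma}
\begin{proof}
On the unit ball this is Sobolev's inequality. Outside it, write $v=re$ with $e\in\Stwo$, and let $w=r^{-1/2}u$. We add up the Sobolev inequalities on the isometric compact pieces $[j,j+1]\times\Stwo$ of the cylinder $[1,\infty)\times\Stwo$. This gives
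\[
\Big(\int w^6\,dr\,de\Big)^{1/3}\le C\int\big(|\partial_rw|^2+|\nabla_ew|^2+w^2\big)\,dr\,de .
\]
We have $dv=r^2dr\,de$ and $|\nabla_eu|=|v\times\nabla u|$. So the left-hand side equals $(\int_{|v|>1}|v|^{-5}u^6\,dv)^{1/3}$, and the right-hand side is at most $C\int_{|v|>1}|v|^{-3}(|\nabla u|^2+|v\times\nabla u|^2+u^2)\,dv$.
\end{proof}

\end{document}
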